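\documentclass[11pt]{article}
\usepackage{fullpage,graphicx,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent\textit{Proof:}}{\hfill$\Box$\par\medskip}

\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}\!\left({#1}\right)}}
\newcommand{\access}{\ensuremath{\mathsf{access}}}
\newcommand{\rank}{\ensuremath{\mathsf{rank}}}
\newcommand{\select}{\ensuremath{\mathsf{select}}}
\newcommand{\Ho}{\mathcal{H}_0}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\Sh}{\mathbf{H}}
\newcommand{\Fam}{\mathcal{F}}

\begin{document}

\title{The Price of Full Compression\\ in High-Order Sequence Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence $s$ of length $n$ over an alphabet of size $\sigma$ can be stored in
$n\Ho(s)+o(n)(\Ho(s)+1)$ bits so that \access, \rank\ and \select\ take
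$\Oh{\lg\lg\sigma}$ time. Barbay, Claude, Gagie, Navarro and Nekrich, who proved
this, asked whether the zero-order entropy $\Ho$ can be replaced by the $k$-th
order entropy $\Hk$. We show that the space can be achieved, but not with that
query time.

On the negative side, for every $k\ge2$ and every alphabet of size
superpolynomial in the word length, any representation in
$n\Hk(s)+o(n)(\Hk(s)+1)$ bits needs $\omega(\lg\lg\sigma)$ cell probes for \rank,
and also for \select. Constant-time \select\ is impossible even in
$\Oh{n\Hk(s)}+o(n\lg\sigma)$ bits. On the positive side, we give a representation
in $n\Hk(s)+o(n)(\Hk(s)+1)$ bits with constant-time \access\ and with \rank\ and
\select\ in time $\lg^{1+o(1)}\sigma$.

We also determine, up to a polynomial, the cost of lowering the redundancy below
$n$ bits. Within $n\Hk(s)+n/x$ bits, \select\ takes $(x\lg\sigma)^{\Theta(1)}$
probes, for all $x$ up to a fixed power of $\sigma$. Thus the exponential
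tradeoff between time and redundancy that holds for zero-order compression becomes
a polynomial one for high-order compression. None of our lower bounds assumes
anything about how the sequence is encoded.
\end{abstract}

\section{Introduction}

Compressed text indexes, inverted indexes, labeled trees and binary relations
are commonly built on one component: a compressed sequence $s[1..n]$ over an
alphabet $[1..\sigma]$ that answers three queries.
\begin{description}
\item[$s.\access(i)$] is the character $s[i]$;
\item[$s.\rank_a(i)$] counts the copies of $a$ in $s[1..i]$; and
\item[$s.\select_a(e)$] is the position of the $e$th copy of $a$.
\end{description}
The space is measured against the empirical entropy $n\Hk(s)$ \cite{Man01}, the
cost of encoding each character given the $k$ that precede it. The excess over
the entropy is the {\em redundancy}.

On large alphabets, fast representations long had redundancy $o(n\lg\sigma)$,
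which can exceed the entropy itself. Barbay et al.~\cite{BCGNN14} removed this
defect for $k=0$ at no cost in time. Their representation is {\em fully
compressed}: its redundancy is $o(n)(\Ho(s)+1)$. The first problem they left open
is to obtain $n\Hk(s)+o(n)(\Hk(s)+1)$ bits with efficient queries. They also asked
how far the $o(n)$ term can be lowered. Later, Belazzougui and
Navarro~\cite{BN15} observed that the known obstacles to high-order compression
apply only to structures that keep an index separate from the data, and asked
whether other encodings avoid them.

In this paper we show that high-order compression has a price that no encoding
avoids. Table~\ref{tab:results} lists our results, which are of three kinds.

First, full compression and loglogarithmic time are incompatible for $k\ge2$.
Within $n\Hk(s)+\epsilon n(\Hk(s)+1)$ bits, each of \rank\ and \select\ needs
$\Omega(\epsilon^{-1}\lg\lg\sigma)$ probes, even on sequences with
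$\Hk(s)=\Oh{1}$. This follows from a general tradeoff
(Theorem~\ref{thm:mult}) that remains nontrivial when the space is any constant
multiple of the entropy.

Second, redundancy below $n$ bits is expensive. A structure that answers \select\
with $t$ probes has redundancy $\Omega(n\lg\sigma/(t\lg 2t))$, for all $t$ up to a
fixed power of $\sigma$ (Theorem~\ref{thm:add}). For example, redundancy
$n/\lg^cn$ costs time $\Oh{c\lg\sigma}$ when $k=0$, but more than $\lg^{c-1}n$
when $k=2$. Redundancy $n/\sigma^{\Omega(1)}$ forces time $\sigma^{\Omega(1)}$.

Third, full compression is possible in time $\lg^{1+o(1)}\sigma$, about that of a
binary wavelet tree (Theorem~\ref{thm:upper}). This gives the space requested by
Barbay et al. We do not determine the exact optimal time for this space: it lies
between $\omega(\lg\lg\sigma)$ and $\lg^{1+o(1)}\sigma$.

\begin{table}[t]
\caption{Previous bounds and our new ones on large alphabets. Upper bounds
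involving $\Hk$ need $k=o(\lg_\sigma n)$. Each lower bound holds for $k\ge2$ and
for a structure supporting only that query. Here $c,\gamma>0$ are constants, and
$\tilde\Omega$ hides a factor $\lg(x\lg\sigma)$. The exact ranges of $\sigma$
and $x$ are in the statements.}
\label{tab:results}
\medskip
\resizebox{\textwidth}{!}{%
\begin{tabular}{c|cccc}
 & space (bits) & \access & \rank & \select\\ \hline\\[-1.5ex]
\cite{GGV03,Pat08} & $n\Ho(s)+\Oh{n/\lg^cn+\sigma\lg n}$ & $\Oh{c\lg\sigma}$ & $\Oh{c\lg\sigma}$ & $\Oh{c\lg\sigma}$\\[.7ex]
\cite{BCGNN14} & $n\Ho(s)+o(n)(\Ho(s)+1)$ & $\Oh{\lg\lg\sigma}$ & $\Oh{\lg\lg\sigma}$ & $\Oh{1}$\\[.7ex]
\cite{GOR10,BN15} & $n\Hk(s)+o(n\lg\sigma)$ & $\Oh{1}$ & $\Oh{\lg\lg\sigma}$ & any $\omega(1)$\\[.7ex]
\hline\\[-1.5ex]
Thm.~\ref{thm:upper} (upper) & $n\Hk(s)+o(n)(\Hk(s)+1)$ & $\Oh{1}$ & $\lg^{1+o(1)}\sigma$ & $\lg^{1+o(1)}\sigma$\\[.7ex]
Cor.~\ref{cor:full} (lower) & $n\Hk(s)+o(n)(\Hk(s)+1)$ & & $\omega(\lg\lg\sigma)$ & $\omega(\lg\lg\sigma)$\\[.7ex]
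Cor.~\ref{cor:compact} (lower) & $\Oh{n\Hk(s)+n\lg^{1-\gamma}\sigma}$ & & $\Omega(\lg\lg\sigma)$ & $\Omega(\lg\lg\sigma)$\\[.7ex]
Cor.~\ref{cor:compact} (lower) & $\Oh{n\Hk(s)}+o(n\lg\sigma)$ & & $\omega(1)$ & $\omega(1)$\\[.7ex]
Thm.~\ref{thm:add} (lower) & $n\Hk(s)+n/x$ & & $\tilde\Omega(x)$ & $\tilde\Omega(x\lg\sigma)$
\end{tabular}}
\end{table}

Our lower bounds use one family of sequences, described in
Section~\ref{sec:hard}. A sequence is a list of {\em records}, each of which
spells the same random value in $B$ different ways. An order-2 model pays for the
value once, whereas \rank\ and \select\ must find the record from each of its $B$
spellings. We erase a random set of memory cells and show that the remaining
cells still determine almost all the records. The erased cells must then have
been redundant.

In Section~\ref{sec:mult} we take $B$ large, so that a record is recovered even
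when nearly all of its queries are spoiled by the erasures. In
Section~\ref{sec:add} the erasures are very sparse, and we cannot afford even one
extra bit per record. There we choose the spellings so that the places where the
queries are spoiled identify the sequence. Section~\ref{sec:upper} gives the
data structure.

\section{Related work}

\paragraph{\em Zero-order compression.}
Wavelet trees \cite{GGV03} reduce the three queries to $\Oh{\lg\sigma}$ queries
on bitmaps. With P\u{a}tra\c{s}cu's bitmaps \cite{Pat08}, their redundancy
decreases exponentially as the time grows. Golynski et al.~\cite{GMR06} obtained
loglogarithmic times by reducing sequences to permutations, and alphabet
partitioning \cite{BCGNN14} makes that solution fully compressed. On words of $w$
bits, the optimal time for \rank\ in near-linear space is
$\Theta(\lg\frac{\lg\sigma}{\lg w})$ \cite{BN15}.

\paragraph{\em Succinct indexes.}
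High-order solutions store $s$ in $n\Hk(s)+o(n\lg\sigma)$ bits with
constant-time \access\ \cite{SG06,FV07}, and add an index that reads $s$ as a
black box \cite{BHMR11,GOR10,BN15}. Grossi et al.~\cite{GOR10} showed that such an
index needs $\Omega(n\lg\sigma/t)$ bits if it reads $t$ characters per query, and
matched this for $t$ up to about $\lg\sigma/\lg\lg\sigma$. Their proof relies on
the black box, and their index has size $\Omega(n\lg\lg\sigma)$.

\paragraph{\em Lower bounds for arbitrary encodings.}
Golynski~\cite{Gol09} bounded the redundancy needed to support \access\ and
\select\ together, by deleting cells and recovering the lost answers of one query
from the other. A bound for plain or zero-order space cannot go beyond
logarithmic times at redundancy $n/\lg^cn$, because of wavelet trees. G\'al and
Miltersen~\cite{GM07} obtained polynomial tradeoffs for problems whose answers
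form an error-correcting code. Section~\ref{sec:add} uses a local property of a
similar kind.

\paragraph{\em Cell sampling.}
Retaining a random set of cells and decoding from the queries it answers is a
standard method \cite{PTW10,Lar12}. That two queries meeting in a cell reveal
information was used by Golynski~\cite{Gol09}, and by Gr{\o}nlund and
Larsen~\cite{GL16} for ball inheritance. Kempa and Kociumaka~\cite{KK26}
recently transferred the latter bound to suffix arrays. Section~\ref{sec:mult}
builds on both ideas.

\paragraph{\em Inverting functions.}
Answering \select\ from \access\ is a case of function inversion
\cite{Hel80,FN99}; see \cite{KuK26} for recent work on small query times. The
general method of Aronov et al.~\cite{ACDI24} supports ordered queries on a
function with sublinear extra space, losing several logarithmic factors in time.
Our index combines chains in the style of Hellman and Oechslin
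\cite{Hel80,Oec03} with the permutation shortcuts of Munro et
al.~\cite{MRRR12}, so that only one factor $\lg\sigma$ is lost.

\section{Hard sequences}\label{sec:hard}

Our lower bounds are in the cell-probe model. For fixed $n$, $\sigma$ and $k$, a
representation maps each sequence to an array of at most $2^w$ cells of
$w\ge\lg n$ bits. A query is answered by a deterministic algorithm that
adaptively probes at most $t\ge1$ cells; computation is free. Through
Section~\ref{sec:add} we assume $k\ge2$ and $n\ge\sigma^2$.

Recall that, by Gibbs' inequality,
\begin{equation}\label{eq:Hk}
n\Hk(s)=\min_{\mu}\ \sum_{i=k+1}^{n}\lg\frac{1}{\mu(s[i]\mid s[i-k..i-1])},
\end{equation}
where $\mu$ ranges over all conditional distributions. The empirical frequencies
attain the minimum. We write $\Sh$ for the Shannon entropy of a random variable.

\subsection{Records and periods}

Fix integers $q,m,B$ with $B(m+q)\le\sigma$. For each {\em column} $j\in[1..B]$
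and {\em slot} $i\in[1..m]$, fix a permutation $h_j(i,\cdot)$ of $[0..q-1]$. Our
sequences are built in three steps.
\begin{enumerate}
\item We reserve distinct characters $\#_{j,i}$, the {\em markers}, and
$a_{j,x}$ for $x\in[0..q-1]$, the {\em keys}.
\item A {\em record} is a pair $(i,y)$ of a slot and a {\em value}
$y\in[0..q-1]$. It is written as
\[ \#_{1,i}\ a_{1,h_1(i,y)}\ \ \#_{2,i}\ a_{2,h_2(i,y)}\ \cdots\
   \#_{B,i}\ a_{B,h_B(i,y)}. \]
A {\em period} is a concatenation of records $(1,y_1),\ldots,(m,y_m)$.
\item A sequence consists of $P=\lfloor(n-\sigma)/(2Bm)\rfloor$ periods, followed
by a fixed tail that brings the length to $n$ and contains every character. The
tail has length at most $3\sigma$.
\end{enumerate}
Let $\Fam$ be the set of these sequences. Each has $R=Pm$ records, whose values
are arbitrary, so
\[ L:=\lg|\Fam|=R\lg q, \qquad\text{and}\qquad n\le4BR \ \text{ for }\sigma\ge6. \]

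\begin{example}
Let $q=3$, $m=B=2$ and $h_j(i,y)=(y+ji)\bmod3$. The period with values $0$ and $2$
is $\#_{1,1}\,a_{1,1}\,\#_{2,1}\,a_{2,2}\ \#_{1,2}\,a_{1,1}\,\#_{2,2}\,a_{2,0}$.
Key $a_{1,1}$ occurs in both records, but together with the marker before it, it
determines the record.
\end{example}

\begin{lemma}\label{lem:entropy}
Every $s\in\Fam$ satisfies $n\Hk(s)\le L+\Oh{\sigma\lg n}$.
\end{lemma}
\begin{proof}
A marker is determined by the previous marker. A key in column $j>1$ is
determined by the two characters before it: the marker gives $i$, and the key of
column $j-1$ then gives $y$. So the order-2 model that predicts these characters
with certainty, and is uniform on the $q$ keys of column 1, spends at most $L$
bits outside the tail. Mix it with the uniform distribution on $[1..\sigma]$,
giving the latter weight $1/n$. This adds $\Oh{1}$ bits outside the tail, and each
character of the tail costs at most $\lg(n\sigma)$. Now apply
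Eq.~(\ref{eq:Hk}).
\end{proof}

\subsection{Erasing cells}

Fix a representation, let $S$ be the largest number of cells it uses on $\Fam$,
and pad all the arrays to $S$ cells. For each $s\in\Fam$ we will specify at most
$T$ {\em tests}, which are algorithms making at most $t$ probes. Given a parameter
$\Lambda$, a cell is {\em hot} if more than $\Lambda$ of these tests probe it when
run on the array of $s$.

Choose $s$ uniformly from $\Fam$. Independently, put each cell in a set $E$ with
probability $\delta$. A cell is {\em erased} if it is in $E$ and is not hot. The
{\em view} $V$ consists of $E$, the contents of the cells outside $E$, the
addresses and contents of the hot cells, and $A$ bits of side information about
$s$.

Given $V$, any known test can be simulated until it either finishes or tries to
probe an erased cell. In the first case it is {\em answered}; in the second it
{\em stops} at that cell. At most $\Lambda$ tests stop at any one cell.

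\begin{lemma}\label{lem:erase}
$L\le(1-\delta)Sw+2w(1+tT/\Lambda)+A+\Sh(s\mid V)$.
\end{lemma}
\begin{proof}
We have $L=\Sh(s\mid E)\le\Sh(V\mid E)+\Sh(s\mid V)$. The cells outside $E$ hold
$(1-\delta)Sw$ bits in expectation. There are at most $tT/\Lambda$ hot cells; we
spend $2w$ bits on their number and $2w$ bits on each of them.
\end{proof}

\section{Compressed redundancy}\label{sec:mult}

We first allow redundancy proportional to the entropy. To learn a record it
suffices that a few of its $B$ tests are answered, or that two of them stop at the
same cell. The second possibility matters because a structure can send all the
queries about a record through one cell.

\begin{theorem}\label{thm:mult}
There is a constant $c$ for which the following holds. Let $\epsilon,\rho>0$,
$\eta=\min(\epsilon,1)$ and $K=\eta^2\lg\sigma/\rho$. Suppose $K\ge c$ and
$(wK)^c\le\sigma^\eta$. If a representation stores every $s$ within
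$(1+\epsilon)n\Hk(s)+\rho n$ bits, and supports either \rank\ or \select\ with
$t$ probes, then
\[ t=\Omega\!\left(\frac{\lg K}{\lg(1+\epsilon)}\right), \]
where the implied constant is absolute.
\end{theorem}

\begin{proof}
Let $q\in[\sqrt\sigma/2,\sqrt\sigma]$ be a prime, and set
\[ p=\frac1{1+4\epsilon},\quad \delta=1-p,\quad \alpha=\frac\delta{16},\quad
   m=\lfloor q^{1-\alpha}\rfloor,\quad
   B=\left\lfloor\frac{\eta\lg q}{8\rho}\right\rfloor,\quad
   r=\left\lceil\frac2\alpha\right\rceil. \]
Then $\delta\ge4\eta/5$. The hypotheses give $\eta\lg\sigma\ge c$, so
$1/\eta\le w$ and $B\le wK$. For large $c$ we have $q\ge\sigma^{1/3}$, and
therefore
\begin{equation}\label{eq:params}
q^\alpha\ge\sigma^{\eta/60}\ge(wK)^2\ge\max(w^2,B^2),\qquad
\delta B\ge K/30-1,\qquad \delta\lg q\ge4c/15.
\end{equation}
In particular $B(m+q)\le\sigma$. Since $R\ge n/(4wK)$ and $n\ge\sigma^2$, any
term $\Oh{\sigma\lg n+w}$ is at most $R/4$.

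We use the permutations $h_j(i,y)=(y+ji)\bmod q$. As $B,m\le q$, two distinct
records have at most one key in common.

We claim that $Bp^t<66/\delta$. By Eq.~(\ref{eq:params}), this gives
$t\lg(1+4\epsilon)>\lg((K/30-1)/66)$, which proves the theorem. So assume
$Bp^t\ge66/\delta$. Since $\lg(1/p)\ge\delta$, we then have
$t\le(\lg B)/\delta\le\lg q\le w$, and hence $tw\le q^\alpha$.

\smallskip\noindent{\em Space.}
We have $\rho n\le4\rho BR\le\epsilon L/2$, and $(1+\epsilon)R/4\le\epsilon L/2$
because $\eta\lg q\ge1$. By Lemma~\ref{lem:entropy}, $Sw\le(1+2\epsilon)L$, that
is,
\begin{equation}\label{eq:space}
(1-\delta)Sw\le(1-\delta/2)L.
\end{equation}

\noindent{\em Tests.}
For each period and each key $a$ there is one test, which decides whether $a$
occurs in the period. Let $e$ be the number of occurrences of $a$ before the
period. The test either compares $e$ with $\rank_a$ at the end of the period, or
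checks whether $\select_a(e+1)$ lies in the period. The latter query is valid
because of the tail. In both cases, the tests of a period are determined by the
earlier periods. There are $T=RBq/m$ tests. We take $\Lambda=twBq/m$ and $A=0$,
so that $2w(1+tT/\Lambda)=2w+2R\le3R$.

Call a record $(i,y)$ a {\em candidate} for a period if, among the $B$ tests for
its keys in that period, $(a)$ two stop at the same cell, or $(b)$ at least $r$
are answered positively. The candidates can be computed from $V$ and the earlier
periods.

\smallskip\noindent{\em True records are usually candidates.}
Fix $s$ and one of its records. Simulate the $B$ tests of the record in turn,
revealing whether a cell is erased only when it is probed. The cells revealed as
erased are exactly those where previous tests stopped. Call a test {\em useful} if
it is answered or stops at such a cell. Whatever has been revealed so far, with
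probability at least $p^t$ none of the unrevealed cells that the next test probes
on the array of $s$ is in $E$. In that case the test is useful.

The number of useful tests therefore dominates a binomial variable of mean
$Bp^t\ge66/\delta\ge2r$. By Chebyshev's inequality, it is less than $r$ with
probability at most $4/(Bp^t)\le\delta/16$. If $r$ tests are useful, then either
one of them stops, which gives $(a)$, or all are answered, which gives $(b)$.

\smallskip\noindent{\em There are few false candidates.}
At most $T\Lambda$ pairs of tests stop at a common cell, and each pair belongs to
at most one record. Thus the number of candidates of type $(a)$, averaged over
the $R$ record positions, is at most
\[ T\Lambda/R=twB^2(q/m)^2\le4q^{4\alpha}. \]
For type $(b)$, fix a period and a slot $i$, condition on its true value, and let
$y$ be another value. The true record of slot $i$ shares no key with $(i,y)$, and
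each other record of the period shares at most one. A record in another slot
contains a given key with probability $1/q$, independently for different slots.
So $r$ keys of $(i,y)$ occur in the period with probability at most
$(Bm/q)^r\le q^{-\alpha r/2}\le1/q$. The expected number of false candidates of
type $(b)$ for this slot is thus at most 1.

\smallskip\noindent{\em Entropy.}
We describe the values period by period. For each record, one bit says whether it
is a candidate. If so, we give its index among the candidates for its slot;
otherwise we give its value. By the chain rule and the concavity of the logarithm,
\[ \Sh(s\mid V)\le R\left(1+\frac\delta{16}\lg q+\lg(2+4q^{4\alpha})\right)
   \le4R+\frac{5\delta}{16}L. \]
Lemma~\ref{lem:erase} and Eq.~(\ref{eq:space}) now give
$L\le L-3\delta L/16+7R$, that is, $3\delta\lg q\le112$. For large $c$ this
contradicts Eq.~(\ref{eq:params}).
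\end{proof}

Fix any $\epsilon\le1$ and take $\rho=\epsilon$, so that
$K=\epsilon\lg\sigma\le w$. If $\sigma=w^{\omega(1)}$, the hypotheses hold for
large $n$, and $t=\Omega(\epsilon^{-1}\lg\lg\sigma)$. Here $B=\Theta(\lg q)$, so
the hard sequences have $\Hk(s)=\Oh{1}$. Since $\epsilon$ is arbitrary, we obtain
the following.

\begin{corollary}\label{cor:full}
Let $k\ge2$ and $w^{\omega(1)}\le\sigma\le\sqrt n$. Any representation in
$n\Hk(s)+o(n)(\Hk(s)+1)$ bits needs $\omega(\lg\lg\sigma)$ probes to support
\rank, and $\omega(\lg\lg\sigma)$ probes to support \select.
\end{corollary}

We can instead take $\epsilon\ge1$ constant and $\rho\ge1$, so that
$K=\lg\sigma/\rho\le w$.

\begin{corollary}\label{cor:compact}
Let $k\ge2$ and $w^{2c}\le\sigma\le\sqrt n$, with $c$ as in
Theorem~\ref{thm:mult}. Each of \rank\ and \select\ needs $\omega(1)$ probes
within $\Oh{n\Hk(s)}+o(n\lg\sigma)$ bits, and $\Omega(\lg\lg\sigma)$ probes
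within $\Oh{n\Hk(s)+n\lg^{1-\gamma}\sigma}$ bits, for any constant $0<\gamma\le1$.
\end{corollary}

\section{Redundancy below $n$ bits}\label{sec:add}

The previous proof pays more than $\lg\Lambda$ bits per record to choose among the
candidates. The erasures save only about $\delta\lg q$ bits per record, so that
proof gives nothing for very small $\delta$. We now remove this cost by choosing
permutations under which small sets of records share few keys.

For a set $X$ of records, let $\mathrm{rep}(X)$ be $B|X|$ minus the number of
distinct keys in them. Note that any $I$ of the $B|X|$ key occurrences in $X$
include at least $I-\mathrm{rep}(X)$ distinct keys.

\begin{lemma}\label{lem:expand}
Let $m=q^2$, $q\ge4$ and $B\ge8$. There are permutations $h_j(i,\cdot)$ such that
$\mathrm{rep}(X)\le8|X|$ for every set $X$ of at most $\sqrt q/B$ records.
\end{lemma}
\begin{proof}
Choose the permutations uniformly and independently. Fix $X$ of size $\tau\ge1$
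and reveal its $B\tau$ keys one by one. Each repeats an earlier key with
conditional probability at most $\tau/(q-\tau)\le2\tau/q$. So $8\tau$ repetitions
occur with probability at most
\[ \binom{B\tau}{8\tau}\left(\frac{2\tau}q\right)^{8\tau}
   \le\left(\frac{B\tau}{q}\right)^{8\tau}\le q^{-4\tau}. \]
There are at most $q^{3\tau}$ such sets, and $\sum_{\tau\ge1}q^{-\tau}<1$.
\end{proof}

\begin{theorem}\label{thm:add}
Let $k\ge2$, $n\ge\sigma^2$ and $wt\le\sigma^{1/13}$, with $\sigma$ large enough.
A representation that supports \select\ with $t$ probes uses, on some sequence $s$,
\[ n\Hk(s)+\Omega\!\left(\frac{n\lg\sigma}{t\lg2t}\right) \]
bits. For \rank, the same holds with redundancy $\Omega(n/(t\lg(t\lg\sigma)))$.
\end{theorem}

We first prove the bound for \select. Set
\[ q=\lfloor\sigma^{1/3}\rfloor,\quad m=q^2,\quad \delta=\frac1{400t},\quad
   r=\lceil\lg(1/\delta)\rceil,\quad B=17r,\quad \Lambda=\frac{wtB}{\delta}. \]
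Since $wt^2\le\sigma^{2/13}$ and $B=\Oh{\lg\sigma}$, we have
$\Lambda+1\le\sqrt q/B$ and $B(m+q)\le\sigma$. We use the permutations of
Lemma~\ref{lem:expand}.

The side information is the number of occurrences of each key in each period. It
takes $A=PBq\lceil\lg(m+1)\rceil\le\delta R$ bits. There is one test for each of
the $T=BR$ occurrences of a key in a period: the test of the $e$th occurrence of
$a$ in $s$ is $\select_a(e)$. Thus $V$ determines the tests of each period and
their outcomes.

\subsection{Gaps and tags}

Fix a key $a$ and a period. The indices $e$ of the occurrences of $a$ in the
period form an interval. A {\em gap} is a maximal subinterval in which all the
tests stop. The {\em tag} of a gap is the cell where its first test stops. Gaps
and tags depend only on $V$, and each cell is the tag of at most $\Lambda$ gaps.

An occurrence whose test stops inherits the tag of its gap. A record of $s$ is
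{\em bad} if its key occurrences have more than $r$ distinct tags.

\begin{lemma}\label{lem:bad}
For fixed $s$, each of its records is bad with probability at most $\delta^2$.
\end{lemma}
\begin{proof}
By the cells of a test we mean all those it probes on the full array of $s$. We
inspect cells one at a time to see whether they are erased, and keep the set $C$
of those found to be erased. Initially $C$ is empty. We handle the $B$ keys of the
record in turn. Suppose the current one is the $e$th occurrence of $a$. We repeat
the following {\em attempt} until it succeeds.

Let $e'\le e$ be the largest index of an occurrence of $a$ in the period whose
test has no cell in $C$. If there is none, let $e'$ be one less than the first
index in the period. Inspect the uninspected cells of tests $e'$ and $e'+1$,
omitting the former test if it is outside the period and the latter if $e'=e$. As
soon as an erased cell is found, add it to $C$; the attempt fails. If none is
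found, the attempt succeeds.

Consider a successful attempt. Test $e'$ is answered, or is outside the period. If
$e'=e$, the occurrence has no tag. Otherwise tests $e'+1,\ldots,e$ all have a cell
in $C$, so they all stop, and the gap of $e$ starts at $e'+1$. All the erased cells
of test $e'+1$ are in $C$, so the tag is in $C$. Hence the number of distinct tags
of the record is at most the number of failed attempts.

An attempt inspects at most $2t$ new cells, so it fails with conditional
probability at most $2t\delta=1/200$. There are only $B$ successes, so a bad record
causes $r$ failures among the first $B+r=18r$ attempts. This has probability at
most
\[ \binom{18r}{r}200^{-r}\le(49/200)^r\le4^{-r}\le\delta^2. \]
\end{proof}

The next lemma is the central step. It says that the records that are not bad
cost nothing, even if none of their tests is answered.

\begin{lemma}\label{lem:unique}
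The view $V$, together with the positions and values of the bad records,
determines $s$.
\end{lemma}
\begin{proof}
Suppose $s$ and $s'$ agree on this information but differ in some period. For each
slot where they differ in that period, put the record of $s$ and the record of
$s'$ in a set $X$. These records are pairwise distinct, and none is bad in its own
sequence. We speak of the $B|X|$ key occurrences in them as the occurrences of
$X$.

Since each $h_j(i,\cdot)$ is a permutation, at the position of an occurrence of
$X$ the two sequences have different characters. An answered test returns the
same position in both sequences. Therefore the test of every occurrence of $X$
stops, and the occurrence has a gap and a tag.

Each end of a gap for key $a$ is adjacent to an answered test or to an end of the
period. These delimit the same range of positions in $s$ and in $s'$. In both
sequences, the copies of $a$ in that range are exactly those indexed by the gap, so
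they are equally many. If one sequence has $a$ at a position of the range where
the other does not, the reverse happens at another position. Hence {\em every
occurrence of $X$ shares its gap with another occurrence of $X$}.

For a cell $v$, let $I_v$ be the number of occurrences of $X$ with tag $v$, let
$D_v$ be the number of distinct keys among them, and let $X_v\subseteq X$ be the
set of records containing them. We have just shown $D_v\le I_v/2$. Also
$D_v\le\Lambda$, as $v$ is the tag of at most $\Lambda$ gaps.

Let $Y\subseteq X_v$ consist of the records having at least 9 occurrences with tag
$v$. If $|Y|>\Lambda$, apply Lemma~\ref{lem:expand} to $\Lambda+1$ of them. This
gives $D_v\ge9(\Lambda+1)-8(\Lambda+1)>\Lambda$, which is impossible. So
$|Y|\le\Lambda$, and Lemma~\ref{lem:expand} applies to $Y$ itself. The records of
$Y$ contain at least $I_v-8|X_v\setminus Y|$ occurrences with tag $v$, so
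\[ I_v/2\ \ge\ D_v\ \ge\ I_v-8|X_v\setminus Y|-8|Y|\ =\ I_v-8|X_v|. \]
Thus $I_v\le16|X_v|$. Each record of $X$ has at most $r$ tags, so
\[ 17r|X|=B|X|=\sum_vI_v\le16\sum_v|X_v|\le16r|X|. \]
This contradicts $X\ne\emptyset$.
\end{proof}

\subsection{Space analysis}

We can now finish the proof of Theorem~\ref{thm:add}. For each record, consider
the variable equal to its value if it is bad, and to a special symbol otherwise.
The entropy of a bit that is 1 with probability $\phi$ is at most $2\sqrt\phi$. By
Lemma~\ref{lem:bad}, the variable has entropy at most $2\delta+\delta^2\lg q$. By
Lemma~\ref{lem:unique},
\[ \Sh(s\mid V)\le2\delta R+\delta^2L. \]
We also have $2w(1+tT/\Lambda)=2w+2\delta R\le3\delta R$ and $A\le\delta R$. So
Lemma~\ref{lem:erase} gives
\[ L\le(1-\delta)Sw+6\delta R+\delta^2L\le(1-\delta)Sw+\delta L/2, \]
and hence $Sw\ge(1+\delta/2)L$. By Lemma~\ref{lem:entropy}, a sequence that uses
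$S$ cells has redundancy at least
\[ \frac{\delta L}2-\Oh{\sigma\lg n+w}\ \ge\ \frac{\delta L}4\ \ge\
   \frac{\delta\,n\lg q}{16B}\ =\ \Omega\!\left(\frac{n\lg\sigma}{t\lg2t}\right). \]

For \rank, the side information tells which period contains the $e$th occurrence
of $a$. The test finds the occurrence by binary search over the $m$ slots, using at
most $\lceil\lg\sigma\rceil$ \rank\ queries. We repeat the proof with
$t\lceil\lg\sigma\rceil$ in place of $t$. The conditions that limit $t$ hold with
room $\sigma^{\Omega(1)}$ to spare, so they are unaffected. This completes the
proof.

\section{A fully-compressed representation}\label{sec:upper}

We now work on a word RAM with $w=\Theta(\lg n)$, and assume $\sigma\ge\lg n$. Our
structure has two parts: an encoding of $s$ that supports \access, and an index
that answers \rank\ and \select\ by calling \access. We use the following known
tools.
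\begin{enumerate}
\item A bitmap of length $u$ with $z$ ones supports \rank\ and \select\ in
constant time within $z\lg(u/z)+\Oh{z}+o(u)$ bits \cite{RRR07}.
\item A set of $z$ integers of $b$ bits supports predecessor search in time
$\Oh{\lg b}$ within $\Oh{zb}$ bits \cite{Wil83}. It also has a minimal perfect hash
function of $\Oh{z+\lg b}$ bits with constant evaluation time \cite{HT01}.
\item For a permutation $\pi$ of $[1..z]$ and any $\tau\ge1$, an index of
$\Oh{z+(z/\tau)\lg z}$ bits computes $\pi^{-1}$ with $\Oh{\tau}$ evaluations of
$\pi$ and $\Oh{\tau}$ further time \cite{MRRR12}.
\end{enumerate}

\subsection{Supporting access}

The encodings of \cite{SG06,FV07} have an overhead for every
$\Theta(\lg_\sigma n)$ characters. We instead parse $s$ into phrases of about equal
information content, as in Tunstall coding \cite{Tun67}, so that the overhead
shrinks with the entropy.

\begin{lemma}\label{lem:access}
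For $1\le k=o(\lg_\sigma n)$, we can store $s$ in $n\Hk(s)+o(n)(\Hk(s)+1)$ bits
and support \access\ in constant time.
\end{lemma}
\begin{proof}
Let the cost of $s[i]$ be its term in Eq.~(\ref{eq:Hk}) under the minimizing
$\mu$. Put $b=\frac12\lg n$ and $\ell=\lceil\lg^2n\rceil$. Store $s[1..k]$
explicitly. Parse the rest from left to right, closing a phrase as soon as its cost
reaches $b$ or its length reaches $\ell$. The number $z$ of phrases satisfies
$(n-k)/\ell\le z\le n\Hk(s)/b+n/\ell+1$.

Without its last character, a phrase has probability more than $2^{-b}$ given the
$k$ characters before it. For each context and each length there are at most $2^b$
such strings. So there are at most $\sigma^{k+1}\ell2^b=n^{1/2+o(1)}$ distinct
phrases, and we store them uncompressed in a table of $o(n)$ bits.

We replace each phrase by its index in the table, which takes $b+\Oh{k\lg\sigma}$
bits. We mark the phrase beginnings in a bitmap of $\Oh{z\lg\lg n}+o(n)$ bits. The
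total is $zb(1+o(1))+o(n)$, as required. One \rank\ and one \select\ on the bitmap
give the phrase containing a position and the offset within it.
\end{proof}

\subsection{Chunks and buckets}

For the index, assume $\sigma\le n^{1/6}$ and fix $\sigma^{-1/2}\le\rho\le1$. We
aim at $\Oh{\rho n}$ bits. Let
\[ \lambda=\lceil\lg(\lg\sigma/\rho)\rceil,\qquad g=\lceil\lambda/\rho\rceil,\qquad
   G=\lceil\lg\sigma/\rho\rceil,\qquad N=\sigma^3. \]
Cut $s$ into chunks of length $N$, padding the last. For each chunk and character
$a$, store the number of occurrences of $a$ before the chunk and the number of
characters smaller than $a$ in the chunk. For each $a$, store the former counts in
a predecessor structure. This takes $\Oh{(n/N)\sigma\lg n}=\Oh{\rho n}$ bits and
reduces each query to one chunk in time $\Oh{\lg\lg n}=\Oh{\lg\sigma}$.

Number the positions of a chunk from 1 to $N$. The {\em pair} of position $x$ is
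$(s[x],x)$, read as an integer of $\Oh{\lg\sigma}$ bits. A \select\ query asks for
the $e$th smallest pair, for a known $e$. A \rank\ query asks for the number of
pairs not exceeding a given integer.

Cut the sorted pairs into {\em groups} of $G$, and keep the first pair of each
group in a predecessor structure. This takes $\Oh{\rho N}$ bits and finds the group
of any integer in time $\Oh{\lambda}$. By binary search in the group, \rank\ reduces
to $\Oh{\lambda}$ requests for an $e$th smallest pair. To serve those, we split the
groups further, using prefix fingerprints as in monotone hashing \cite{BBPV09}.

\begin{lemma}\label{lem:buckets}
There is a function $F:[1..N]\to[1..N]$ whose preimages, the {\em buckets}, have
size at most $g$, and a structure of $\Oh{\rho N}$ bits that supports the
following. $(i)$ Compute $F(x)$ with one \access\ and $\Oh{\lambda}$ time. $(ii)$
Given $e$, find in time $\Oh{\lambda}$ the value of $F$ for the $e$th smallest pair,
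and the rank of that pair in its bucket.
\end{lemma}
\begin{proof}
We split each group recursively. Given a set $U$ of more than $g$ pairs, descend
their binary trie, always to the heavier child, until at most $2|U|/3$ pairs
remain. More than $|U|/3$ remain. Split $U$ according to whether a pair begins with
the prefix reached. The resulting decision trees have depth $\Oh{\lambda}$ and
$\Oh{N/g}$ nodes in total. Their leaves are the buckets, and $F(x)$ is the rank, in
the chunk, of the smallest pair in the bucket of $x$.

At an internal node we store the length of the prefix and its residue modulo a
prime. The prime must not divide the difference between this prefix and any other
prefix of that length in $U$. Only $\Oh{G\lg\sigma}$ primes are excluded, so one of
$\Oh{\lambda}$ bits works. Pointers, and the values of $F$ at the leaves, are
relative to the group and also take $\Oh{\lambda}$ bits. To compute $F(x)$ we read
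$s[x]$, find the group, and descend its tree.

The pairs that begin with a given prefix are consecutive in sorted order. So the
prefixes cut the groups into $\Oh{N/g}$ intervals, each contained in one bucket.
For each interval we store, relative to its group, its start, its bucket, and the
number of smaller pairs in that bucket. Binary search among the intervals of group
$\lceil e/G\rceil$ gives $(ii)$. The space is $\Oh{N\lambda/g}=\Oh{\rho N}$.
\end{proof}

It remains to list a bucket $F^{-1}(b)$. We can then sort its pairs and pick the
one of the required rank.

\subsection{Listing a bucket}

Let $M=16g\lambda$ and $N'=\lfloor N/(4g^2)\rfloor$. Note that $N'\ge N/(8g^2)$
and $N'\ge\lg n$. For each {\em color} $d\in[1..M]$ and {\em step} $i\in[1..g]$,
choose a uniformly random table $\phi_{d,i}:[1..N]\to[1..N]$. The tables are shared
by all the chunks and take $\Oh{\sigma^5}=\Oh{\rho n}$ bits.

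For $u\in[1..N']$, {\em chain} $u$ of color $d$ is defined by
\[ b_0=u,\qquad x_i=\phi_{d,i}(b_{i-1}),\qquad b_i=F(x_i)\qquad(1\le i\le g). \]
Its {\em end} is $b_g$. A chain is {\em isolated} if no other chain of its color
has the same end. A position is {\em covered} if it is one of the $x_i$ of an
isolated chain.

\begin{lemma}\label{lem:cover}
Each position is uncovered with probability at most $\rho/\lg\sigma$.
\end{lemma}
\begin{proof}
Fix a position $x$, a color, a chain $u$ and a step $i$. Chain $u$ visits $x$ at
step $i$ with probability $1/N$, whatever the earlier tables are. Conditioning on
this event fixes one entry of table $i$ and leaves all the other entries uniform.

Two chains that have not yet merged merge at the next step with probability at
most $g/N$. So $u$ fails to be isolated with probability at most $N'g^2/N\le1/4$.
Some chain of this color visits $x$ at a step other than $i$ with probability at
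most $N'g/N\le1/4$.

Thus, with probability at least $1/(2N)$, chain $u$ is isolated and makes at step
$i$ the only visit of this color to $x$. These events are disjoint for different
$(u,i)$. The color therefore covers $x$ with probability at least
$N'g/(2N)\ge1/(16g)$. The colors are independent, and
$(1-1/(16g))^M\le2^{-\lambda}\le\rho/\lg\sigma$.
\end{proof}

Fix tables that leave $\Oh{\rho n/\lg\sigma}$ positions uncovered over all the
chunks. Each chunk stores its uncovered positions $x$ as a sorted list of entries
$(F(x),x)$. These lists take $\Oh{\rho n}$ bits.

To find a covered position we must go from the end of a chain back to its start.
Storing the starts would cost $\Theta(\lg\sigma)$ bits per chain. We reduce this
to a constant as follows. For each chunk and color, mark the isolated chains in a
bitmap, and store a minimal perfect hash function $f$ on their ends. Then
\[ \pi(j)=f(\text{end of the $j$th isolated chain}) \]
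is a permutation, and we can evaluate it with $g$ evaluations of $F$. We store the
index for $\pi^{-1}$ with $\tau=\lceil\lg\sigma\rceil$. These structures take
$\Oh{N'}$ bits per color, and so $\Oh{MN'}=\Oh{\rho N}$ bits per chunk.

To list $F^{-1}(b)$, first find its uncovered positions by binary search. Then do
the following for each color $d$ and step $i$. Put $b_i=b$ and compute
$b_{i+1},\ldots,b_g$. Use $\pi^{-1}(f(b_g))$ and the bitmap to obtain a chain, follow
it for $i$ steps, and report $x_i$ if $F(x_i)=b$. If $b_g$ is not the end of an
isolated chain, $f$ may return anything; we discard values out of range, and the
final check rejects any wrong position. Every covered position of the bucket is
reported for the right $d$ and $i$.

This takes $\Oh{Mg\cdot g\lg\sigma}=\Oh{\lambda^4\rho^{-3}\lg\sigma}$ evaluations
of $F$, which dominates the cost of sorting and removing duplicates. We have proved
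the following.

\begin{lemma}\label{lem:index}
Let $\lg n\le\sigma\le n^{1/6}$, $\sigma^{-1/2}\le\rho\le1$ and
$\lambda=\lceil\lg(\lg\sigma/\rho)\rceil$. Given any representation of $s$ with
\access\ time $t_a$, an index of $\Oh{\rho n}$ bits supports \select\ in time
$\Oh{(t_a+\lambda)\lambda^4\rho^{-3}\lg\sigma}$, and \rank\ in time larger by a
factor $\Oh{\lambda}$.
\end{lemma}

Combining Lemma~\ref{lem:access} with Lemma~\ref{lem:index} for
$\rho=(\lg\lg\sigma)^{-1/3}=o(1)$ gives our representation.

\begin{theorem}\label{thm:upper}
Let $\sigma\ge\lg n$ and $1\le k=o(\lg_\sigma n)$. Every sequence $s[1..n]$ over
$[1..\sigma]$ has a representation of $n\Hk(s)+o(n)(\Hk(s)+1)$ bits that supports
\access\ in time $\Oh{1}$, \select\ in time $\Oh{\lg\sigma\,(\lg\lg\sigma)^6}$, and
\rank\ in time $\Oh{\lg\sigma\,(\lg\lg\sigma)^7}$, all in the worst case.
\end{theorem}

\subsection{Application to small redundancies}

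The same index shows that Theorem~\ref{thm:add} is tight up to a polynomial.

\begin{corollary}
Fix $k\ge2$. Let $w=\Theta(\lg n)$, $w^{26}\le\sigma\le n^{1/(k+6)}$ and
$1\le x\le\sigma^{1/27}$. Within $n\Hk(s)+n/x$ bits, the optimal number of probes
for \select\ is $(x\lg\sigma)^{\Theta(1)}$.
\end{corollary}
\begin{proof}
If $t\le\sigma^{1/26}$, Theorem~\ref{thm:add} gives $t\lg2t=\Omega(x\lg\sigma)$.
Otherwise $t\ge x\lg\sigma$ already.

For the upper bound, store the cumulative character counts of every context, in
$\Oh{\sigma^{k+1}\lg n}=o(n/x)$ bits. Cut $s$ into blocks of length
$\lceil x\lg\sigma\rceil$. Store the first $k$ characters of each block explicitly,
and the rest by arithmetic coding, which exceeds their cost in Eq.~(\ref{eq:Hk}) by
at most 2 bits. Keep an absolute pointer to every $\lceil\lg n\rceil$th block and a
relative pointer of $\Oh{\lg\sigma}$ bits to each block. The redundancy is
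$\Oh{n/x}$.

Decoding a block takes $\Oh{\lg\sigma}$ probes per character, for a binary search in
the counts, so \access\ takes $\Oh{x\lg^2\sigma}$ probes. Now apply
Lemma~\ref{lem:index} with $\rho=1/x$, and scale $x$ by a constant.
\end{proof}

\section{Conclusions and future work}

The redundancy of a high-order compressed sequence can be compressed along with
the data, at query times close to those of a binary wavelet tree. Unlike in the
zero-order case, however, this necessarily slows the queries down, and lowering the
redundancy below $n$ bits slows them polynomially. Both statements hold for every
encoding. They apply directly to positional inverted indexes, where fetching the
$e$th entry in the list of a word is a \select\ query.

Three questions remain.
\begin{enumerate}
\item Find the optimal time within $n\Hk(s)+o(n)(\Hk(s)+1)$ bits. We expect it to
be $\lg^{1\pm o(1)}\sigma$, but cannot prove this. Our erasure argument needs some
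of about $\lg\sigma$ tests per record to avoid the erased cells, and so it stops at
$t=\Theta(\epsilon^{-1}\lg\lg\sigma)$.
\item Extend the lower bounds to $k=1$. Our hard sequences use two characters of
context in an essential way.
\item Find the exponent in the time $(x\lg\sigma)^{\Theta(1)}$ for redundancy $n/x$.
Our lower bound has exponent 1, while the index alone has exponent 3 in $x$. The
same gap appears for inverting general functions \cite{FN99}.
\end{enumerate}

\end{document}
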